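\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hp}{\hat p}

\title{Contiguity and non-reconstruction for dense planted partition models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric two block stochastic block model with connection probabilities $a_n/n$ and $b_n/n$, where $a_n,b_n\to\infty$ and $a_n/n\to p\in[0,1)$. Banerjee showed that it has a threshold at $(a_n-b_n)^2=2(1-p)(a_n+b_n)$. Below the threshold the model and the Erd\H{o}s--R\'enyi graph of the same density are mutually contiguous, and neither the parameters nor the labels can be estimated. Above it the two models are asymptotically singular and the parameters can be estimated. We give a short, self-contained proof of all these statements. A model below the threshold arises from a slightly stronger one, still below the threshold, by resampling edges. An elementary case of reverse hypercontractivity then turns an upper bound on a second moment into contiguity in both directions. No limit theorem for cycles and no small subgraph conditioning is needed. The proofs of singularity and non-reconstruction also apply at the threshold itself.
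\end{abstract}

\section{Introduction}
The stochastic block model is a basic model of a network with hidden communities. Two questions are usually asked about it: whether the presence of the communities can be detected from the graph, and whether the communities can be located. This paper concerns the case of two symmetric communities, known as the planted partition model.

\begin{definition}
For $p,q\in[0,1]$, the model $\mathcal G(n,p,q)$ is generated as follows. The vertices $1,\dots,n$ receive independent uniform labels $\sigma_u\in\{\pm1\}$. Given the labels, the pairs $\{u,v\}$ become edges independently, with probability $p$ when $\sigma_u=\sigma_v$ and with probability $q$ otherwise.
\end{definition}

For $p=a/n$ and $q=b/n$ with $a,b$ fixed, Decelle et al.\ \cite{DKMZ} predicted a transition at $(a-b)^2=2(a+b)$. Mossel et al.\ \cite{MNS15} proved that below this point the labels cannot be reconstructed, and that the model is mutually contiguous with an Erd\H{o}s--R\'enyi graph. Reconstruction above it was achieved by Massouli\'e \cite{Mas} and Mossel et al.\ \cite{MNS18}. Banerjee \cite{Ban} established the contiguity, singularity, estimation and non-reconstruction results when the degrees grow at an arbitrary rate. These are the theorems that we reprove.

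Their difficult part is one direction of contiguity. A bounded second moment of the likelihood ratio shows at once that events which are rare in the Erd\H{o}s--R\'enyi graph are rare in the block model. For the converse one has to show that the likelihood ratio is seldom close to zero. In \cite{MNS15} this is done by small subgraph conditioning \cite{Jan}. The proof in \cite{Ban} has three ingredients: a joint central limit theorem for signed cycles under each of the two models, which rests on word counting from random matrix theory; the exact limit of the second moment; and a Gaussian version of Janson's theorem. Later work on block models \cite{BM,LS,MSS} also relies on limit laws for cycles. For related spin glass and spiked matrix models, the limit law of the likelihood ratio has been obtained by cluster expansion \cite{ALR} and by the cavity method \cite{EKJ}.

Our proof does not identify any limit law. The likelihood ratio is the image, under a noise operator, of the likelihood ratio of a model with a slightly larger signal. We show in Section \ref{sec:cont} that adding noise to \emph{any} density with bounded second moment on a product space gives mutual contiguity. This replaces all three ingredients above by the convexity of one function of one variable, an induction, and a crude second moment bound. Above the threshold we keep Banerjee's signed cycles, but use only their means and covariances. Non-reconstruction follows from the same second moment bound. The limit laws of the signed cycles and of the likelihood ratio, which are intermediate results of independent interest in \cite{Ban}, are not recovered by our argument.

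Several of the ideas have earlier sources. Reverse hypercontractivity goes back to Borell \cite{Bor}. The form we need, which is uniform in the bias of the coordinates, is due to Mossel, Oleszkiewicz and Sen \cite{MOS}, and we include a direct proof of the relevant case. The closest antecedent of Section \ref{sec:cont} is a recent paper of Wu \cite{Wu} on approximate counting. He bounds the lower tail of a spin glass partition function by writing it as a noise average with enlarged weights and applying reverse hypercontractivity to the signs of the couplings. We use the same device on the biased edge variables of a random graph, in order to obtain contiguity. For Gaussian disorder, lower tails can also be deduced from second moments by concentration of measure; see Talagrand \cite{Tal} and Hou et al.\ \cite[Appendix A]{HLY}. Our second moment bound is a cruder form of the computation in \cite{MNS15}. Summing signed cycles over many lengths, so as to reach the critical point, has a counterpart for a different model in Wan and Xu \cite{WX}. Second moment proofs of non-reconstruction appear in Banks et al.\ \cite{BMNN,BMVVX}, and non-reconstruction up to the threshold for growing degrees can also be derived from the mutual information formula of Deshpande et al.\ \cite{DAM}.

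Section \ref{sec:results} fixes the notation and states the theorems. Section \ref{sec:cont} contains the general contiguity criterion, and Section \ref{sec:cycles} treats the signed cycles. In Section \ref{sec:second} we bound the second moment and finish the proof of the first theorem. Section \ref{sec:nonrec} proves non-reconstruction.

\section{Our results}\label{sec:results}
Let $p_n=a_n/n$ and $q_n=b_n/n$, and put
\[
\hp=\frac{p_n+q_n}2,\qquad d=\frac{p_n-q_n}2,\qquad s=\sqrt{\hp(1-\hp)},\qquad
t_n=\frac{nd^2}{s^2}=\frac{(a_n-b_n)^2}{2(1-\hp)(a_n+b_n)}.
\]
The dependence on $n$ is often suppressed. Our standing assumption is
\begin{equation}\label{eq:standing}
ns^2\to\infty .
\end{equation}
We write $\PP_n$ and $\PP_n'$ for the laws of the graph $G$ in $\mathcal G(n,p_n,q_n)$ and $\mathcal G(n,\hp,\hp)$, and $\E,\E'$ for the corresponding expectations. When labels are involved, $\PP_n$ and $\E$ refer to the joint law of $(G,\sigma)$.

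The two sequences are \emph{mutually contiguous} if $\PP_n(H_n)\to0\Leftrightarrow\PP_n'(H_n)\to0$ for all events $H_n$. They are \emph{asymptotically singular} if $\PP_n(H_n)\to1$ and $\PP_n'(H_n)\to0$ for some events $H_n$. For two labelings let
\[
R(\sigma,\tau)=\frac1n\sum_u\sigma_u\tau_u,\qquad
\mathrm{ov}(\sigma,\tau)=R(\sigma,\tau)-\Big(\frac1n\sum_u\sigma_u\Big)\Big(\frac1n\sum_u\tau_u\Big).
\]

\begin{theorem}\label{thm:cont}
i) If $\limsup t_n<1$, then $\PP_n$ and $\PP_n'$ are mutually contiguous. Moreover, the parameters cannot be estimated, in the following sense. Suppose $a_n\ne b_n$, fix $\beta\in[0,1)$, and let $(a_n^*,b_n^*)$ have sum $a_n+b_n$ and difference $\beta(a_n-b_n)$. Then no estimator of the parameters has error $o_p(|a_n-b_n|)$ both under $(a_n,b_n)$ and under $(a_n^*,b_n^*)$.

ii) If $\liminf t_n\ge1$, then $\PP_n$ and $\PP_n'$ are asymptotically singular. Moreover, there is an estimator $(A_n,B_n)$, depending on $G$ alone, such that whenever $t_n\ge1$ for all large $n$,
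\[
|A_n-a_n|+|B_n-b_n|=o_p(|a_n-b_n|)\quad\text{under }\PP_n .
\]
\end{theorem}

\begin{theorem}\label{thm:nonrec}
If $\limsup t_n\le1$, then $\mathrm{ov}(\sigma,\hat\sigma)\to0$ in $\PP_n$-probability for every, possibly randomized, estimate $\hat\sigma\in\{\pm1\}^n$ of the labeling based on $G$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1, 2.2 and 2.3 of \cite{Ban}. Let $c_n=(a_n-b_n)^2/(a_n+b_n)$. The two regimes considered there are $a_n,b_n\to\infty$ with $a_n=o(n)$, in which case we set $p=0$, and $a_n/n\to p\in(0,1)$ with $c_n$ constant. Both satisfy (\ref{eq:standing}). If $c_n$ is bounded, then $|a_n-b_n|=O(\sqrt n)$, so $\hp\to p$ and
\[
t_n=(1+o(1))\frac{c_n}{2(1-p)}.
\]
Also $t_n\ge c_n/2$ always, so $c_n>2$ implies $t_n>1$, whether or not $c_n$ is bounded.

Two points of interpretation arise. First, the proofs in \cite{Ban} treat $c_n$ as a constant, and the hypothesis $c_n<2$ for contiguity has to be read as $\limsup c_n<2$. Indeed, by Theorem \ref{thm:cont} ii), contiguity fails if $c_n\uparrow2$. Second, a deterministic guess estimates any single parameter sequence perfectly, so impossibility of estimation must refer to two sequences. The argument in \cite{Ban} concerns the case $\beta=0$.
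\end{remark}

\section{A contiguity criterion}\label{sec:cont}
Let $\mu$ be a product of finitely many probability measures on finite sets, each with full support. In this section $\E$ is expectation under $\mu$. Fix $\rho\in(0,1)$, and put $r=1-\rho$ and $\|f\|_r=(\E f^r)^{1/r}$.

\begin{definition}
The \emph{noise operator} is $Tf(x)=\E[f(x')\mid x]$, where $x'$ is obtained from $x$ by keeping each coordinate with probability $\rho$ and otherwise drawing it afresh from its marginal law, independently for different coordinates.
\end{definition}

The next lemma is the case of exponents $0$ and $r$ in the reverse hypercontractive inequality of \cite{MOS}. What matters for us is that it does not depend on $\mu$.

\begin{lemma}\label{lem:rhc}
Every positive function $f$ satisfies $\E\log Tf\ge\log\|f\|_r$.
\end{lemma}

\begin{proof}
Suppose first that there is one coordinate. By homogeneity we may take $\E f=1$, so that $Tf=r+\rho f$. For $u>0$ let
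\[
h(u)=\log(r+\rho u)+r(u-1)-\frac{u^r-1}{r}.
\]
Then $h(1)=h'(1)=0$, and
\[
h''(u)=\frac{\rho}{u^{1+\rho}}-\frac{\rho^2}{(r+\rho u)^2}\ge0,
\]
because $r+\rho u\ge\rho u$ and, by the weighted AM--GM inequality, $r+\rho u\ge u^\rho$. Hence $h\ge0$, and $\E h(f)\ge0$ gives
\[
\E\log Tf\ge\frac{\E f^r-1}{r}\ge\frac1r\log\E f^r .
\]

In general, write $x=(w,z)$ with $w$ the first coordinate, so that $T=T_wT_z$. Let $g(z)=\|f(\cdot,z)\|_r$. For fixed $z$, the function $(T_zf)(\cdot,z)$ is a convex combination of the functions $f(\cdot,z')$. Since $0<r<1$, the functional $\|\cdot\|_r$ is concave on positive functions (Minkowski's inequality). With the one coordinate case this gives
\[
\E_w\log T_wT_zf\ \ge\ \log\|(T_zf)(\cdot,z)\|_r\ \ge\ \log T_zg(z).
\]
Average over $z$. By induction on the number of coordinates, the right side has mean at least $\log\|g\|_r=\log\|f\|_r$.
\end{proof}

\begin{proposition}\label{prop:cont}
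Let $f>0$ satisfy $\E f=1$ and $\E f^2\le M$, and let $\nu$ be the probability measure with density $Y=Tf$ with respect to $\mu$. Then every nonempty event $H$ satisfies
\begin{equation}\label{eq:twosided}
\nu(H)^2\le M\mu(H)\qquad\text{and}\qquad
\mu(H)\log\frac1{\nu(H)}\le2+\frac{\rho}{1-\rho}\log M .
\end{equation}
In particular, if $\rho$ and $M$ are fixed, any sequences $\mu_n,\nu_n$ of this form are mutually contiguous.
\end{proposition}

\begin{proof}
Resampling preserves $\mu$, so $\E Y=1$ and, by Jensen's inequality, $\E Y^2\le\E f^2\le M$. The first bound now follows from the Cauchy--Schwarz inequality.

For the second, Jensen's inequality under the probability measure $f\,d\mu$ gives
\[
\E f^r=\E[f\cdot f^{-\rho}]\ge(\E f^2)^{-\rho}\ge M^{-\rho}.
\]
Therefore $\E\log Y\ge-\frac{\rho}{1-\rho}\log M$ by Lemma \ref{lem:rhc}. On the other hand, we may bound $\log Y$ by $\log\nu(H)+Y/\nu(H)$ on $H$ and by $Y$ off $H$. This yields $\E\log Y\le\mu(H)\log\nu(H)+2$. Comparing the two estimates completes the proof.
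\end{proof}

\section{Signed cycles and their first two moments}\label{sec:cycles}
This section is used only for part ii) of Theorem \ref{thm:cont}, apart from the following notation. For a pair $e=\{u,v\}$, let $x_e$ indicate that $e$ is an edge, and put
\[
\sigma_e=\sigma_u\sigma_v,\qquad y_e=\frac{x_e-\hp}{s},\qquad\theta=\frac ds,\qquad\lambda=\sqrt n\,\theta .
\]
Thus $\lambda^2=t_n$. Under $\PP_n'$ the $y_e$ are independent, with mean $0$ and variance $1$. Under $\PP_n$ they are independent given $\sigma$, and $x_e$ has conditional mean $\hp+d\sigma_e$. Hence
\begin{equation}\label{eq:edge}
\E[y_e\mid\sigma]=\theta\sigma_e,\qquad\E[y_e^2\mid\sigma]=1+\kappa\sigma_e,
\end{equation}
where $\kappa=d(1-2\hp)/s^2$. Since $1+\kappa$ and $1-\kappa$ are both second moments, $|\kappa|\le1$.

We regard a cycle $\gamma$ of the complete graph as a set of pairs, and write $y_\gamma=\prod_{e\in\gamma}y_e$. There are $(n)_k/(2k)$ cycles of length $k$, where $(n)_k=n(n-1)\cdots(n-k+1)$.

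\begin{definition}
The \emph{signed cycle statistic} $C_k$ is $n^{k/2}$ times the average of $y_\gamma$ over all cycles of length $k$.
\end{definition}

Up to the factor $(n)_k/n^k$, this is the statistic of \cite{Ban}, which extends the signed triangles of \cite{BDER}. Below, $K=K_n\le\log\log n$ is an integer tending to infinity, $k$ and $l$ are odd integers in $[3,K]$, and $n$ is large. Note that $(cK)^K=n^{o(1)}$ for any constant $c>0$, and that $(n)_k/n^k\to1$ uniformly in $k\le K$.

\begin{lemma}\label{lem:cov}
i) Under $\PP_n'$, the $C_k$ have mean $0$, are uncorrelated, and satisfy $\Var C_k\le5k$.

ii) Under $\PP_n$, if $t_n\ge1/4$, then $\E C_k=\lambda^k$ and
\[
\Cov(C_k,C_l)\le5k\,\mathbf 1_{\{k=l\}}+\varepsilon_n\lambda^{k+l},\qquad\text{where }\varepsilon_n=\frac Kn(1+4K)^K\to0 .
\]
\end{lemma}

\begin{proof}
Under $\PP_n'$ the $y_\gamma$ are centred and orthonormal, so $\Var C_k=2kn^k/(n)_k$. This gives i).

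For ii), note that $\prod_{e\in\gamma}\sigma_e=1$ for every cycle. So (\ref{eq:edge}) gives $\E y_\gamma=\theta^k$, and hence $\E C_k=\lambda^k$. Let $\gamma,\gamma'$ have lengths $k,l$ and share $j$ edges. The product of $\sigma_e$ over their symmetric difference is also $1$, so
\[
\E[y_\gamma y_{\gamma'}]=\theta^{k+l-2j}\,\E\prod_{e\in\gamma\cap\gamma'}(1+\kappa\sigma_e).
\]
If $\gamma=\gamma'$, this equals $1+\kappa^k\le2$. Otherwise $\gamma\cap\gamma'$ is a forest, on which the $\sigma_e$ are independent and centred, and the last expectation equals $1$. As $k+l$ is even, $\E y_\gamma\E y_{\gamma'}=\theta^{k+l}\ge0$. Consequently $\Cov(y_\gamma,y_{\gamma'})$ is at most $2$ if $\gamma=\gamma'$, is zero if $j=0$, and is at most $\theta^{k+l-2j}$ in the remaining cases.

Now average over independent uniform $\gamma,\gamma'$ and multiply by $n^{(k+l)/2}$. The case $\gamma=\gamma'$ requires $k=l$ and contributes at most $4kn^k/(n)_k\le5k$. A proper subset of $\gamma$ with $j\ge1$ edges touches at least $j+1$ vertices, so it lies in $\gamma'$ with probability at most $(K/n)^{j+1}$. The remaining cases therefore contribute at most
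\[
\lambda^{k+l}\sum_{j\ge1}\binom kj\Big(\frac n{t_n}\Big)^j\Big(\frac Kn\Big)^{j+1}
\le\lambda^{k+l}\,\frac Kn\Big(1+\frac K{t_n}\Big)^K\le\varepsilon_n\lambda^{k+l}.\qedhere
\]
\end{proof}

With sums running over odd $k\in[3,K]$, define
\[
Z=\sum_k\frac{C_k}k,\qquad F(z)=\sum_k\frac{z^k}k .
\]

\begin{proposition}\label{prop:Z}
If $|\lambda|^K\ge1/2$ for large $n$, then $Z/F(\lambda)$ tends to $1$ in $\PP_n$-probability and to $0$ in $\PP_n'$-probability.
\end{proposition}

\begin{proof}
The hypothesis gives $t_n\ge1/4$ and $|F(\lambda)|\ge F(1)/2$, and $F(1)\to\infty$. By Lemma \ref{lem:cov}, $Z$ has mean $F(\lambda)$ under $\PP_n$ and mean $0$ under $\PP_n'$. Under either law its variance is at most $5F(1)+\varepsilon_nF(\lambda)^2=o(F(\lambda)^2)$. Apply Chebyshev's inequality.
\end{proof}

The statistic $Z$ involves $\hp$. To get an estimator that depends on $G$ alone, we check that $\hp$ may be replaced by the observed edge density $\tilde p$. Let $\tilde s=\sqrt{\tilde p(1-\tilde p)}$, and define $\tilde C_k$ and $\tilde Z$ using $(x_e-\tilde p)/\tilde s$ in place of $y_e$. (Set them to zero if $\tilde s=0$.)

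\begin{lemma}\label{lem:plug}
Suppose $t_n\ge1$. Then, in $\PP_n$-probability,
\[
\frac{\sqrt n\,(\tilde p-\hp)}s\to0,\qquad\frac{\tilde s}s\to1,\qquad\frac{\tilde Z}{F(\lambda)}\to1 .
\]
\end{lemma}

\begin{proof}
Put $\eta=(\tilde p-\hp)/s$ and $\alpha=s/\tilde s$. By (\ref{eq:edge}) the $y_e$ are orthonormal under $\PP_n$, and $\eta$ is their average. So the event $H=\{|\eta|\le n^{-3/4}\}$ has probability tending to $1$. On $H$ we have $|\alpha^{-2}-1|\le|\eta|/s\le n^{-1/4}$, by (\ref{eq:standing}). This proves the first two claims.

Let $e_1,\dots,e_k$ be the successive edges of the cycle through a uniformly chosen sequence of $k$ distinct vertices. For $J\subseteq\{1,\dots,k\}$, let $W_J$ be $n^{|J|/2}$ times the average of $\prod_{i\in J}y_{e_i}$ over this choice. Since $(x_e-\tilde p)/\tilde s=\alpha(y_e-\eta)$,
\[
\tilde C_k=\alpha^k\sum_J(-\eta\sqrt n)^{k-|J|}W_J,\qquad W_{\{1,\dots,k\}}=C_k .
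\]
Thus $|\tilde C_k-C_k|\le O(Kn^{-1/4})\sum_J|W_J|$ on $H$.

Let $|J|=j$. By (\ref{eq:edge}), two products of $j$ variables $y_e$ with $m$ factors in common have inner product at most $2^m|\theta|^{2(j-m)}$. Any $m$ edges of one cycle touch at least $m$ vertices, so they lie in an independent random $k$-cycle with probability at most $(K/n)^m$. Hence
\[
\E W_J^2\le n^j\sum_{m=0}^j\binom jm\Big(\frac{2K}n\Big)^m\theta^{2(j-m)}=(t_n+2K)^j\le(3K)^K\lambda^{2k}.
\]
There are at most $2^K$ sets $J$, so $\E[|\tilde C_k-C_k|\mathbf 1_H]\le n^{-1/4+o(1)}|\lambda|^k$, uniformly in $k$. Summing over $k$ gives $\tilde Z-Z=o_p(|F(\lambda)|)$, and Proposition \ref{prop:Z} finishes the proof.
\end{proof}

\section{The second moment and the proof of Theorem \ref{thm:cont}}\label{sec:second}
Checking the two values of $x_e$ shows that the density of its conditional law given $\sigma$, relative to its law under $\PP_n'$, is $1+\theta\sigma_ey_e$. Therefore
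\[
\frac{d\PP_n}{d\PP_n'}=Y_\theta:=2^{-n}\sum_\sigma L_\theta(\sigma),\qquad\text{where }L_\theta(\sigma)=\prod_e(1+\theta\sigma_ey_e).
\]

\begin{lemma}\label{lem:second}
For all labelings $\sigma,\tau$,
\begin{equation}\label{eq:pair}
\E'[L_\theta(\sigma)L_\theta(\tau)]\le\exp\big\{t_nnR(\sigma,\tau)^2/2\big\}.
\end{equation}
If $t_n<1$, then $\E'Y_\theta^2\le(1-t_n)^{-1/2}$.
\end{lemma}

\begin{proof}
By independence, the left side of (\ref{eq:pair}) is the product of the nonnegative numbers $1+\theta^2\sigma_e\tau_e$. It is thus at most $\exp\{\theta^2\sum_e\sigma_e\tau_e\}$, and $\sum_e\sigma_e\tau_e=(n^2R^2-n)/2$. This proves (\ref{eq:pair}).

For independent uniform $\sigma,\tau$, the variable $nR$ is a sum of $n$ independent uniform signs. With $g$ an independent standard normal variable,
\[
\E'Y_\theta^2\le\E e^{t_nnR^2/2}=\E e^{g\sqrt{t_nn}\,R}
=\E\cosh^n\!\big(g\sqrt{t_n/n}\big)\le\E e^{t_ng^2/2}=(1-t_n)^{-1/2}.\qedhere
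\]
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:cont}, part i).}
Fix $\rho\in(0,1)$ such that $t_n\le\rho^3$ for large $n$. We have $|d|/s^2=\sqrt{t_n/(ns^2)}\to0$ and $s^2\le\min(\hp,1-\hp)$. So for large $n$,
\begin{equation}\label{eq:room}
\hp\pm d/\rho\in(0,1).
\end{equation}
The model $\mathcal G(n,\hp+d/\rho,\hp-d/\rho)$ has the positive density $f=Y_{\theta/\rho}$ with respect to $\PP_n'$, and its value of $t_n$ is $t_n/\rho^2\le\rho$. Lemma \ref{lem:second}, applied to this model, gives $\E'f^2\le(1-\rho)^{-1/2}$.

Let $T$ be the noise operator of the product measure $\mu=\PP_n'$. It acts factor by factor on a product over edges, and $Ty_e=\rho y_e$. Hence $TL_{\theta/\rho}(\sigma)=L_\theta(\sigma)$ for each $\sigma$, and so $Tf=Y_\theta$. By Proposition \ref{prop:cont}, $\PP_n$ and $\PP_n'$ are mutually contiguous.

The model with parameters $(a_n^*,b_n^*)$ has the same $\hp$, and $\beta^2t_n$ in place of $t_n$. It too is mutually contiguous with $\PP_n'$. Suppose an estimator $A_n$ of the first parameter had error $o_p(|a_n-b_n|)$ in both models. By contiguity, both $A_n-a_n$ and $A_n-a_n^*$ would be $o_p(|a_n-b_n|)$ under $\PP_n'$. This contradicts $|a_n-a_n^*|=(1-\beta)|a_n-b_n|/2$. \hfill$\square$

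\begin{remark}
Assumption (\ref{eq:standing}) entered this proof only through (\ref{eq:room}). If $a_n=a>0$ and $b_n=b>0$ are fixed, then (\ref{eq:room}) holds for $\rho$ close to $1$. The same proof therefore gives the bounded degree contiguity theorem of \cite{MNS15} for positive $a$ and $b$.
\end{remark}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:cont}, part ii).}
If $\liminf t_n\ge1$, we can let $K\to\infty$ so slowly that $K\le\log\log n$ and $|\lambda|^K\ge1/2$ for large $n$. By Proposition \ref{prop:Z}, the events $\{Z/F(\lambda)>1/2\}$ establish asymptotic singularity.

For estimation take $K=\lfloor\log\log n\rfloor$. The polynomial $F$ is an odd increasing bijection of $\mathbb R$, so we may define
\[
\tilde\lambda=F^{-1}(\tilde Z),\qquad A_n=n\tilde p+\sqrt n\,\tilde s\tilde\lambda,\qquad B_n=n\tilde p-\sqrt n\,\tilde s\tilde\lambda .
\]
Suppose $t_n\ge1$ for large $n$. The ratio $F(c\lambda)/F(\lambda)$ is at least $c$ for $c\ge1$, and at most $c$ for $0<c\le1$. So the convergence $\tilde Z/F(\lambda)\to1$ of Lemma \ref{lem:plug} forces $\tilde\lambda/\lambda\to1$ in probability. The true parameters are $a_n=n\hp+\sqrt n\,s\lambda$ and $b_n=n\hp-\sqrt n\,s\lambda$. By the other two claims of that lemma, both errors are $o_p(\sqrt n\,s|\lambda|)=o_p(|a_n-b_n|)$. \hfill$\square$

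\section{Proof of non-reconstruction}\label{sec:nonrec}
Given $G$, draw $\sigma'$ from the posterior law of the labels, independently of the true labeling $\sigma$. We first show that these two labelings are almost orthogonal.

\begin{proposition}\label{prop:replica}
If $\limsup t_n\le1$, then $\E R(\sigma,\sigma')^2\to0$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and let
\[
N=4^{-n}\sum_{\tau,\tau':\,|R(\tau,\tau')|>\delta}L_\theta(\tau)L_\theta(\tau'),\qquad\text{so that }0\le N\le Y_\theta^2 .
\]
The posterior probability of a labeling $\tau$ is $2^{-n}L_\theta(\tau)/Y_\theta$. Therefore
\[
\PP_n\big(|R(\sigma,\sigma')|>\delta\big)=\E'\Big[\frac N{Y_\theta}\mathbf 1_{\{Y_\theta>0\}}\Big]\le\E'\sqrt N\le\sqrt{\E'N}.
\]
For independent uniform labelings, $R$ takes $n+1$ values. By the entropy bound on binomial coefficients, the value $z$ has probability at most $e^{-nI(z)}$, where
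\[
I(z)=\frac{1+z}2\log(1+z)+\frac{1-z}2\log(1-z)=\sum_{m\ge1}\frac{z^{2m}}{2m(2m-1)}\ge\frac{z^2}2+\frac{z^4}{12}.
\]
Together with (\ref{eq:pair}) this gives
\[
\E'N\le(n+1)\exp\Big\{n\Big(\frac{\max(t_n-1,0)}2-\frac{\delta^4}{12}\Big)\Big\}\to0 .
\]
Since $|R|\le1$ and $\delta$ is arbitrary, the proposition follows.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:nonrec}.}
Let $m_{uv}=\E[\sigma_u\sigma_v\mid G]$. Given $G$, each of $\hat\sigma$ and $\sigma'$ is independent of $\sigma$. Hence
\[
\E[R(\sigma,\hat\sigma)^2\mid G]\le\frac1{n^2}\sum_{u,v}|m_{uv}|
\le\Big(\frac1{n^2}\sum_{u,v}m_{uv}^2\Big)^{1/2}=\E[R(\sigma,\sigma')^2\mid G]^{1/2}.
\]
Taking expectations and using Jensen's inequality and Proposition \ref{prop:replica}, we get $\E R(\sigma,\hat\sigma)^2\to0$. Finally, $|\mathrm{ov}(\sigma,\hat\sigma)-R(\sigma,\hat\sigma)|\le|n^{-1}\sum_u\sigma_u|$, which tends to $0$ in probability. \hfill$\square$

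\end{document}
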